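\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbf C)}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbf R)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hS}{\widehat S}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[An identity for pairs of characters]{A McShane identity for pairs of
$\SLC$-characters of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a McShane-type identity for two $\SLC$-characters with the same
peripheral traces. For the once punctured torus, the first character is any one
satisfying the Bowditch conditions, and the second is any one for which the
series converges absolutely. The identities of Hu, Tan and Zhang for Bowditch
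characters come from taking the second character dihedral. We then extend the
identity, as a sum over multicurves, to hyperbolic surfaces of every genus with
cusps or geodesic boundary, paired with any character that they strictly dominate.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $T$ be a once punctured torus. McShane \cite{mc91} discovered that the
lengths $l(\gamma)$ of the simple closed geodesics of any complete finite area
hyperbolic metric on $T$ satisfy
\begin{equation}\label{e:mcshane}
\sum_\gamma\frac1{1+e^{l(\gamma)}}=\frac12 .
\end{equation}
Versions for other surfaces, summed over embedded pairs of pants, are due to
McShane \cite{mc98}, Mirzakhani \cite{mir} and Tan--Wong--Zhang \cite{twz06},
and Luo--Tan \cite{lt} found a dilogarithm identity for closed surfaces. Later
developments include the identities of Charette--Goldman \cite{cg} for
infinitesimal deformations, those of Huang--Sun \cite{hs} in higher rank, and the
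recursion of Andersen--Borot--Orantin \cite{abo} for sums over multicurves.

A second line of work began with Bowditch \cite{b96,b98}, who used Markoff triples
to extend \eqref{e:mcshane} to complex characters. Tan--Wong--Zhang \cite{twz08}
obtained a logarithmic identity for general peripheral trace. Hu, Tan and Zhang
\cite{htz} then found algebraic identities in the same generality, and carried them
over to the Markoff--Hurwitz equation \cite{htz2}; O'Sullivan \cite{os} has recently
given another proof for real characters.

In this paper we show that the identities of \cite{htz} belong to a continuous
family whose parameter is a \emph{second character}, and that this family exists
on surfaces of every genus.

Let $\Omega$ be the set of isotopy classes of essential simple closed curves in
$T$. It is the union of three classes $\Omega_1,\Omega_2,\Omega_3$, according to
homology modulo $2$. The \emph{peripheral trace} $\tau$ of a representation
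$\rho:\pi_1(T)\to\SLC$ is the trace of the commutator of a free basis, and we put
$\mu=\tau+2$. An irreducible $\rho$ satisfies the \emph{Bowditch conditions} if no
$X\in\Omega$ has $\tr\rho(X)\in[-2,2]$ and only finitely many have
$|\tr\rho(X)|\le2$. For $x\notin[-2,2]$ and $x'\ne x$ define
\begin{equation}\label{e:h}
h(x,x')=\frac12\left(1-\frac{x}{x-x'}\sqrt{1-\frac4{x^2}}\right),
\end{equation}
where the square root has positive real part. Our first main theorem is the following.

\begin{thm}\label{t:torus}
Let $\rho,\rho':\pi_1(T)\to\SLC$ have the same peripheral trace, and write
$x=\tr\rho(X)$ and $x'=\tr\rho'(X)$. Suppose that $\rho$ satisfies the Bowditch
conditions and that $x\neq x'$ for all $X\in\Omega$. Then
\begin{equation}\label{e:torus}
\sum_{X\in\Omega}h(x,x')=\frac12
\end{equation}
whenever the series converges absolutely. It does so if and only if
$\sum_X|x'/x|<\infty$, and in particular whenever the traces $x'$ are bounded.
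\end{thm}

\begin{cor}\label{c:torus}
Let $\rho$ satisfy the Bowditch conditions.

{\rm(a)} If $-2\le\tau<2$, then \eqref{e:torus} holds for every
$\rho':\pi_1(T)\to\mathrm{SU}(2)$ of peripheral trace $\tau$.

{\rm(b)} For every $\tau$, \eqref{e:torus} holds for the dihedral characters,
which take the values $\pm\sqrt\mu$ on one class $\Omega_i$ and vanish on the
other two. Consequently, if $p_1+p_2+p_3=1$,
\begin{equation}\label{e:htz}
\sum_{i=1}^3\sum_{X\in\Omega_i}
\frac12\left(1-\frac{x^2-(1-p_i)\mu}{x^2-\mu}\sqrt{1-\frac4{x^2}}\right)=\frac12 .
\end{equation}
\end{cor}

Identity \eqref{e:htz} is \cite[Theorem 1.3]{htz}, and the case $p_i=\frac13$ is
the main theorem of that paper. For $-2<\tau<2$, averaging (a) over $\rho'$ gives
the logarithmic identity of \cite{twz08}; see \S\ref{s:proofs}.

Now let $S$ be a connected, oriented, complete hyperbolic surface of finite area
whose boundary, possibly empty, consists of closed geodesics. Let $\Omega(S)$ be
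the set of its interior simple closed geodesics. A \emph{multicurve} is a nonempty
set $\Gamma$ of pairwise disjoint elements of $\Omega(S)$, and $|\Gamma|$ is its
cardinality. Our second main theorem uses the same function $h$.

\begin{thm}\label{t:surface}
Suppose that $S$ has at least one cusp or boundary component and is not a
three-holed sphere. Let $\rho:\pi_1(S)\to\SLR$ be a lift of its holonomy, let
$\rho':\pi_1(S)\to\SLC$ have the same traces as $\rho$ on all peripheral elements,
and write $x_\gamma=\tr\rho(\gamma)$, $x'_\gamma=\tr\rho'(\gamma)$. Assume that for
some $\kappa\in[0,1)$
\begin{equation}\label{e:dom}
|x'_\gamma|\le2\cosh\big(\kappa\, l(\gamma)/2\big)
\qquad\text{for all }\gamma\in\Omega(S).
\end{equation}
Then
\begin{equation}\label{e:surface}
\sum_{\Gamma}(-2)^{|\Gamma|-1}\prod_{\gamma\in\Gamma}h(x_\gamma,x'_\gamma)=\frac12,
\end{equation}
where the sum is over all multicurves and converges absolutely.
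\end{thm}

Neither the boundary lengths nor the topological type of $\Gamma$ enter the formula.
Condition \eqref{e:dom} holds when $\rho$ \emph{strictly dominates} $\rho'$, that is,
when each $\rho'(\gamma)$, $\gamma\in\Omega(S)$, has translation length at most
$\kappa\,l(\gamma)$. Bending $S$ along a filling system of ideal arcs produces
strictly dominated representations \cite[\S3.1]{gs}, and the peripheral traces do
not change if the angles are small and sum to zero at each end. A central $\rho'$
gives an identity in lengths alone.

\begin{cor}\label{c:sphere}
Let $S$ be a hyperbolic sphere with an even number $n\ge4$ of cusps and no boundary,
and let $j(\gamma)$ be the number of cusps on one side of $\gamma$. Then
\[
\sum_{\Gamma}(-2)^{|\Gamma|-1}\prod_{\gamma\in\Gamma}
\frac1{1+(-1)^{j(\gamma)}e^{l(\gamma)/2}}=\frac12 .
\]
\end{cor}

\noindent{\bf Remark.}
Theorem \ref{t:torus} is proved by Bowditch's method, as in \cite{htz}, with a new
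edge value. The proof of Theorem \ref{t:surface} is geometric and independent of it.
It uses Penner's $\lambda$-lengths \cite{pen} and McShane's gaps, in a form for
crowned surfaces close to that of Huang \cite{hua}. The idea of applying a gap
identity in the complement of every multicurve appears in \cite[\S10]{abo}. Our
additional step is to admit arcs with arbitrary multiplicities, weighted by $\rho'$,
so that everything except \eqref{e:surface} cancels. Formula \eqref{e:surface} makes
sense for closed surfaces too, but we do not prove it there.

\medskip

The paper is arranged as follows. In \S\ref{s:prelim} we introduce the edge value for
the torus and the two local relations which replace it on a general surface.
The results above are proved in \S\ref{s:proofs}. The convergence estimate needed for
Theorem \ref{t:surface} occupies \S\ref{s:appendix}.

\section{Preliminary setting and formulations}\label{s:prelim}

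\textbf{The tree and Markoff maps.}
We use the notation of \cite{b98,htz}. Let $\Sigma$ be the trivalent tree dual to the
Farey triangulation, with its complementary regions indexed by $\Omega$. We write
$\vec e\leftrightarrow\{X,Y;W\to Z\}$ for the edge $X\cap Y$, directed from its end on
$W$ to its end on $Z$. The traces of a representation satisfy
\begin{equation}\label{e:markoff}
x^2+y^2+z^2-xyz=\mu,\qquad z+w=xy ,
\end{equation}
and hence $zw=x^2+y^2-\mu$. Every solution of the first equation at one vertex comes
from a representation. If $\rho$ satisfies the Bowditch conditions, then by
\cite{twz08} (see also \cite[\S\S2--3]{htz}):
\begin{itemize}
\item[(B1)] $\sum_{X\in\Omega}|x|^{-t}<\infty$ for all $t>0$;
\item[(B2)] there is a finite subtree such that $|z|\le|w|$ for every edge
$\{X,Y;W\to Z\}$ outside it and directed towards it;
\item[(B3)] $x^2\neq\mu$ for all $X\in\Omega$.
\end{itemize}

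\medskip
\textbf{Edge value defined by a pair.}
For $\rho,\rho'$ as in Theorem \ref{t:torus} and
$\vec e\leftrightarrow\{X,Y;W\to Z\}$, put
\begin{equation}\label{e:Psi}
\Psi(\vec e)=\frac{2(z+z')-xy'-x'y}{2(x-x')(y-y')}.
\end{equation}
When all primed traces vanish this is Bowditch's $z/xy$. The second equation in
\eqref{e:markoff} gives $\Psi(\vec e)+\Psi(-\vec e)=1$. Since $\rho$ and $\rho'$ have
the same $\mu$, the first gives
\begin{align*}
\sum_{\rm cyclic}(z-z')\big(2(z+z')-xy'-x'y\big)
&=2(xyz-x'y'z')-\sum_{\rm cyclic}(z-z')(xy'+x'y)\\
&=2(x-x')(y-y')(z-z').
\end{align*}
So the values of $\Psi$ on the three edges pointing to a vertex add up to $1$. By
induction on the size of a finite subtree,
\begin{equation}\label{e:circ}
\sum_{\vec e\in C}\Psi(\vec e)=1,
\end{equation}
where $C$ is its \emph{circular set}, the set of directed edges which meet it only in
their heads.

\medskip
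\textbf{The surface $\hS$.}
For the rest of this section $S,\rho,\rho'$ are as in Theorem \ref{t:surface}, and
$\pi_1(S)$ acts on the upper half-plane through $\rho$. We choose a peripheral
element $c$, an ideal point $\xi$, and vectors $v,v'\in\mathbf C^2$.

\emph{Case I: $S$ has a cusp $p$.} Put $\hS=S$, let $\xi$ lie over $p$, and let $c$
generate its stabilizer. As $\tr\rho(c)=\tr\rho'(c)=\pm2$, we can write
\[
\rho(c)=\pm\big(I+v\det(v,\cdot)\big),\qquad
\rho'(c)=\pm\big(I+v'\det(v',\cdot)\big)
\]
with the same sign. Here $v$ represents $\xi$, and $v'$ may be zero.

\emph{Case II: $S$ is compact.} Let $c$ represent a boundary geodesic $\delta$, of
length $L$. After conjugating $\rho$ and $\rho'$ separately, we may assume that
$\rho(c)=\rho'(c)=\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^2=e^L$, and that
the limit set of $\rho$ lies in $[-\infty,0]$. Put $\xi=1$, $v=(1,1)$ and
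$v'=(t,t^{-1})$, where $t$ is a variable. Let $\hS$ be the quotient of the closed
convex hull of the orbit of $\xi$. It is $S$ with a crown $\Delta_0$ attached along
$\delta$. The crown has one spike $p$, and a boundary geodesic $\beta$ from $p$ to $p$.

In Case I all references to $\beta$ and $\Delta_0$ are to be ignored. In both cases
we measure sets of geodesic rays from $p$ into $\hS$ by horocyclic length, normalized
to have total mass $1$.

\medskip
\textbf{Diagrams and sectors.}
An \emph{arc} is a simple complete geodesic in $\hS$ with both ends at $p$. A
\emph{diagram} $D$ is a finite, possibly empty, collection of pairwise disjoint
geodesics of two kinds: arcs other than $\beta$, with positive integer multiplicities,
and elements of $\Omega(S)$, without multiplicity. Adding an arc to $D$, or subtracting
it, changes its multiplicity by one. Adding or subtracting $\beta$ does nothing.

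A \emph{sector} $\Delta$ is an embedded open subset of $\hS$ of one of two types.
\begin{itemize}
\item A \emph{triangular} sector is an ideal triangle bounded by arcs, with one spike
marked as its \emph{apex}. The sides at the apex are its \emph{legs}, and the third
side is its \emph{base}.
\item An \emph{annular} sector is an annulus with a single spike, its \emph{apex}. It
is bounded on one side by an arc, its \emph{leg}, and on the other by a simple closed
geodesic or a cusp, its \emph{base}. It lifts to the interior of the convex hull of
$\langle g\rangle\xi$, where $g$ represents the base.
\end{itemize}
Let $|\Delta|$ be the measure of the rays in the apex. The legs of a triangular sector
are distinct arcs, because its apex is not a whole cusp and a geodesic from
$g^{-1}\xi$ to $g\xi$ always crosses its $g$-translate. The crown $\Delta_0$ is an
annular sector with $|\Delta_0|=1$. It is the only sector with base $\delta$, and the
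only one with no leg other than $\beta$.

Let $\cD(\Delta)$ be the set of diagrams disjoint from the open set $\Delta$. For
$D\in\cD(\Delta)$ put $\chi(\Delta,D)=1$ if the base of $\Delta$ is a cusp or lies in
$D\cup\partial\hS$. Otherwise put $\chi(\Delta,D)=0$ if $\Delta$ is triangular, and
$\chi(\Delta,D)=1-\tanh(l(\gamma)/2)$ if $\Delta$ is annular with base $\gamma$.

\begin{lem}\label{l:gaps}
For every diagram $D$ we have $\sum_\Delta|\Delta|\,\chi(\Delta,D)=1$, where the sum
is over the sectors disjoint from $D$.
\end{lem}

\begin{proof}
Discard the finitely many rays that run along $D\cup\partial\hS$. Stop every other ray
from $p$ when it first meets $D\cup\partial\hS$ or an earlier point of itself. A ray
that is never stopped is a complete simple geodesic in $\hS$, and so in its double if
$\partial\hS\ne\emptyset$. Such geodesics cover a set of zero area \cite{bs}. Hence
almost every ray is stopped.

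If the ray stops on an arc, a thin neighborhood of the stopped segment and of the
side of the arc which it reaches is a triangle. If it stops on a closed geodesic, the
same construction gives an annulus with one spike. If it stops on itself, a thin
neighborhood of the resulting lasso is again an annulus with one spike. In this last
case the lifted ray crosses its translate by an element $g$ representing the loop, so
$g\xi\neq\xi$ and the arc bounding the annulus is essential. In each case we straighten
the sides within the component of $\hS\setminus D$, which has geodesic boundary. We
obtain a sector disjoint from $D$, and say that the ray \emph{selects} it. It remains
to show that the rays selecting a given sector $\Delta$ disjoint from $D$ have measure
$|\Delta|\chi(\Delta,D)$.

If $\Delta$ is triangular, it is selected by exactly the rays in its apex when its base
lies in $D\cup\partial\hS$, and by no ray otherwise.

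Let $\Delta$ be annular, with $g$ as above, and move $\xi$ to $\infty$. With
$G=\rho(g)$, the apex is the interval between $g\infty$ and $g^{-1}\infty$, of length
$|\tr G|/|G_{21}|$. The fixed points of $g$ bound a middle subinterval of length
$\sqrt{(\tr G)^2-4}/|G_{21}|$. Its relative length is $\tanh(l(\gamma)/2)$, or $0$ if
the base is a cusp. The rays that meet the axis of $g$ are those ending in the middle
interval. They reach the base inside $\Delta$ without meeting themselves, and select
$\Delta$ exactly when the base lies in $D\cup\partial\hS$. The rays that cross their
$g$-translates are those ending in the two outer intervals, and the crossing lies in
the convex hull of $\langle g\rangle\xi$. These rays meet themselves before leaving
$\Delta$, and so they select it.
\end{proof}

\textbf{Weights defined by a pair.}
If an arc $\alpha$ has a lift from $\xi$ to $g\xi$, put
\[
r(\alpha)=\frac{\det(v',\rho'(g)v')}{\det(v,\rho(g)v)} .
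\]
This ratio of $\lambda$-lengths does not depend on the choice of $g$, and $r(\beta)=1$.
For a diagram $D$ let $u(D)$ be the product of the $r(\alpha)$ over its arcs, counted
with multiplicity, in Case I. In Case II this product is a Laurent polynomial in $t$,
and we let $u(D)$ be its \emph{constant term}. Write $h_\gamma=h(x_\gamma,x'_\gamma)$,
and define the \emph{weight} of $D$ by
\[
\omega(D)=u(D)\prod_{\gamma\in D\cap\Omega(S)}(-2h_\gamma).
\]
For $D\in\cD(\Delta)$ we also put
\[
\omega_\Delta(D)=
\begin{cases}
\omega(D+\alpha)&\text{if $\Delta$ is triangular with base $\alpha$,}\\
(x'_\gamma/x_\gamma)\,\omega(D)&\text{if $\Delta$ is annular with base $\gamma$.}
\end{cases}
\]

Suppose that $D$ contains an arc. The ends of its arcs cut the set of rays from $p$
into intervals, each bounded by two ends of arcs of $D\cup\beta$. Joining these two
ends across the interval and straightening, we get the base of a sector disjoint from
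$D$ whose apex is that interval. The sector is triangular if the two ends belong to
different arcs, and annular otherwise. We call these sectors the \emph{corners} of $D$.
They are precisely the sectors disjoint from $D$ whose legs lie in $D\cup\beta$, and
$\Delta_0$ is not among them.

\begin{lem}\label{l:corners}
If $D$ contains an arc, then
\[
\omega(D)=\sum_{\Delta\text{ a corner of }D}|\Delta|\;
\omega_\Delta(D-\text{\rm legs of }\Delta).
\]
\end{lem}

\begin{proof}
Let $g_0\xi,\dots,g_n\xi$ be the far endpoints of consecutive lifts of arcs of
$D\cup\beta$ issuing from $\xi$, with $g_n=cg_0$ in Case I, and $g_0=c^{-1}$, $g_n=c$
in Case II. Let $\Delta_j$ be the corner between $g_{j-1}\xi$ and $g_j\xi$. Put
$v_j=\rho(g_j)v$ and
\[
[i,j]=\frac{\det(v_i,v_j)}{\det(v,v_i)\det(v,v_j)} .
\]
In a unimodular basis with $v=(1,0)$ this is the difference of the points of
$\mathbf C$ represented by $v_i$ and $v_j$. Therefore $\sum_j[j-1,j]=[0,n]$ and
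$|\Delta_j|=[j-1,j]/[0,n]$. If $g_i\xi=g^{-1}\xi$ and $g_j\xi=g\xi$, the
Cayley--Hamilton theorem gives
\begin{equation}\label{e:CH}
[i,j]=-\tr\rho(g)/\det(v,\rho(g)v).
\end{equation}

Assume first that $r(\alpha)\neq0$ for all arcs of $D$, and define $[i,j]'$ in the same
way from $\rho'$ and $v'$. Additivity and \eqref{e:CH} hold for $[i,j]'$ too. Moreover
$[0,n]'=[0,n]$: both equal $-1$ in Case I, and in Case II we apply \eqref{e:CH} to
$g=c$. Hence
\[
\sum_j|\Delta_j|\,\frac{[j-1,j]'}{[j-1,j]}=1 .
\]
The $j$th quotient is $r(\alpha)/(r(\alpha_1)r(\alpha_2))$ if $\Delta_j$ is triangular
with base $\alpha$ and legs $\alpha_1,\alpha_2$. By \eqref{e:CH} it is
$(x'_\gamma/x_\gamma)/r(\alpha_1)$ if $\Delta_j$ is annular with base $\gamma$ and leg
$\alpha_1$. Multiply by the product of the $r(\alpha)$ over the arcs of $D$, with
multiplicity. This gives an identity without denominators.

That identity remains true when some $r(\alpha)$ vanish. Indeed, it is a polynomial
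identity in $v'$ and in one matrix $A_\alpha=\rho'(g)$ for each arc $\alpha$ of $D$: the
matrices belonging to the two ends of $\alpha$ have the form
$\rho'(c)^iA_\alpha^{\pm1}\rho'(c)^k$, and in Case I $\rho'(c)$ is a polynomial in $v'$.
The computation used no relation among the $A_\alpha$. So we may perturb them freely in
$\SLC$, perturb $v'$ as well in Case I, and pass to the limit.

Finally take constant terms in Case II, and multiply by the factors $-2h_\gamma$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:torus}]
We have $(1-2h(x,x'))(1-x'/x)=1+O(|x|^{-2})$. By (B1), $\sum|h(x,x')|$ and
$\sum|x'/x|$ therefore converge or diverge together, and they converge if $x'$ is
bounded. Assume that they converge. Then $E(X)=|x'/x|+|x|^{-2}$ is summable, and
$|x'/x|$, $|x/(x-x')|$ and $1/|x|$ are bounded on $\Omega$.

Let $C_n$ be the circular set of the ball of radius $n$ about a fixed vertex. For large
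$n$ and $\vec e\leftrightarrow\{X,Y;W\to Z\}$ in $C_n$, (B2) gives $|w|\ge|xy|/2$, and so
$|z/(xy)|\le2|x^2+y^2-\mu|/|xy|^2$. By \eqref{e:Psi} there is a constant $M$,
independent of $n$, with
\begin{equation}\label{e:bound}
|\Psi(\vec e)|\le M\big(E(X)+E(Y)\big).
\end{equation}

Fix $X$, and put $\lambda=\frac x2\big(1+\sqrt{1-4/x^2}\big)$, so that $|\lambda|>1$.
By \eqref{e:markoff} the consecutive neighbors of $X$ have traces
$A\lambda^k+B\lambda^{-k}$, $k\in\mathbf Z$, and $AB\ne0$ by (B1). For large $n$ exactly
two edges $\{X,Y;W\to Z\}$ of $C_n$ lie on the boundary of $X$. For both of them, as
$n\to\infty$, we have $z/y\to\lambda^{-1}$, $y'/y\to0$ and $z'/y=(z'/z)(z/y)\to0$. Thus
\begin{equation}\label{e:limit}
\Psi(\vec e)\longrightarrow\frac{2\lambda^{-1}-x'}{2(x-x')}=h(x,x').
\end{equation}

Let $F\subset\Omega$ be finite. For large $n$ no edge of $C_n$ lies between two regions
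of $F$, and every region borders at most two edges of $C_n$. In \eqref{e:circ} apply
\eqref{e:limit} to the edges bordering $F$ and \eqref{e:bound} to the others. In the limit,
\[
\Big|1-2\sum_{X\in F}h(x,x')\Big|\le2M\sum_{X\notin F}E(X).
\]
The right side tends to $0$ as $F$ exhausts $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:torus}]
In (a) we have $x'\in[-2,2]$, so $x'$ is bounded and $x'\neq x$. For (b), start at a
vertex with the value $\sqrt\mu$ on the region in $\Omega_i$ and $0$ on the other two.
By \eqref{e:markoff} the resulting character equals $\pm\sqrt\mu$ on $\Omega_i$ and $0$
elsewhere, and its negative is also a character. By (B3), Theorem \ref{t:torus} applies
to both. Since
\[
\tfrac12\big(h(x,\sqrt\mu)+h(x,-\sqrt\mu)\big)
=\frac12\left(1-\frac{x^2}{x^2-\mu}\sqrt{1-\frac4{x^2}}\right),
\]
the mean of the two identities is \eqref{e:htz} with $p_i=1$ and the other two
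parameters zero. The general case is an affine combination of these three.
\end{proof}

\noindent{\bf Remark.}
Let $\mu=4\sin^2\theta_0$ with $0<\theta_0<\pi/2$. The $\mathrm{SU}(2)$-characters carry
the mapping class group invariant area $|dx'\,dy'/(2z'-x'y')|$. Integrating over the
ellipses $x'=\text{const}$ shows that, for each $X$, the angle $\theta$ with
$x'=2\cos\theta$ is uniformly distributed on $|\theta-\pi/2|\le\theta_0$. As
$h(x,x')=-\sum_{k\ge1}\lambda^{-k}\cos k\theta$, the average of \eqref{e:torus} is
\[
\sum_{X\in\Omega}\log\frac{\lambda^2+e^{\nu}}{\lambda^2+e^{-\nu}}=\nu,
\qquad\nu=2i\theta_0 ,
\]
which is the identity of \cite{twz08} for these values of $\mu$.

\begin{proof}[Proof of Theorem \ref{t:surface}]
By Proposition \ref{p:conv} below, $\sum_D|\omega(D)|<\infty$. Let $K$ be the sum of the
weights of the diagrams without arcs, including the empty diagram, which has weight $1$.
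Then \eqref{e:surface} says that $K=0$. For each sector $\Delta\neq\Delta_0$ put
\[
F(\Delta)=\sum_{D\in\cD(\Delta)}\omega_\Delta(D).
\]
We compute $\sum_{\Delta\ne\Delta_0}|\Delta|F(\Delta)$ in two ways.

Lemma \ref{l:gaps} gives the absolutely convergent expansion
\begin{equation}\label{e:expand}
\sum_D\omega(D)=\sum_\Delta|\Delta|\sum_{D\in\cD(\Delta)}\chi(\Delta,D)\,\omega(D).
\end{equation}
We claim that the inner sum is $F(\Delta)$ whenever $\Delta\ne\Delta_0$.

If $\Delta$ is triangular with base $\alpha$, then $D\mapsto D+\alpha$ is a bijection
from $\cD(\Delta)$ onto the set of diagrams with $\chi=1$, and the claim follows. If
$\Delta$ is annular and its base $\gamma$ is a cusp or lies in $\partial\hS$, then
$\chi=1=x'_\gamma/x_\gamma$. In the remaining case $\Delta$ is annular with base
$\gamma\in\Omega(S)$, and $\cD(\Delta)$ splits into pairs $D$, $D\cup\{\gamma\}$ with
$\gamma\notin D$. The contributions of such a pair to the inner sum and to $F(\Delta)$
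are $\omega(D)$ times the two sides of
\begin{equation}\label{e:key}
\big(1-\tanh(l(\gamma)/2)\big)-2h_\gamma=\frac{x'_\gamma}{x_\gamma}\,(1-2h_\gamma),
\end{equation}
and this equation is just \eqref{e:h}. The claim is proved.

The set $\cD(\Delta_0)$ consists of the diagrams without arcs. So, with $b=0$ in Case I
and $b=1-\tanh(L/2)$ in Case II,
\begin{equation}\label{e:first}
\sum_D\omega(D)=\sum_{\Delta\neq\Delta_0}|\Delta|F(\Delta)+bK .
\end{equation}

Next, the double series
$\sum_{\Delta\neq\Delta_0}\sum_{D\in\cD(\Delta)}|\Delta|\,\omega_\Delta(D)$ converges
absolutely. In the first two cases above its terms are those of \eqref{e:expand}. In the
third, $|h_\gamma|$ is bounded and
$|1-2h_\gamma|\ge\frac12\tanh(l(\gamma)/2)$ is bounded below. Hence \eqref{e:key} gives
\[
|x'_\gamma/x_\gamma|\,(1+2|h_\gamma|)\le
\text{const}\cdot\big(1-\tanh(l(\gamma)/2)+2|h_\gamma|\big),
\]
and we can again compare with \eqref{e:expand}.

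Now sum Lemma \ref{l:corners} over all diagrams that contain an arc. Subtracting the legs
is a bijection from the pairs $(D,\Delta)$, where $\Delta$ is a corner of such a diagram
$D$, onto the pairs $(D_1,\Delta)$ with $\Delta\ne\Delta_0$ and $D_1\in\cD(\Delta)$.
Therefore
\begin{equation}\label{e:second}
\sum_D\omega(D)-K=\sum_{\Delta\neq\Delta_0}|\Delta|F(\Delta).
\end{equation}
Comparing \eqref{e:first} and \eqref{e:second} we get $K=bK$. Since $b<1$, $K=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sphere}]
For any lift of the holonomy of a hyperbolic pair of pants, the product of the three
boundary traces is negative. Choose $\rho$ with trace $-2$ at $n-1$ of the cusps. By
induction on the number of these cusps enclosed, every essential or peripheral simple
closed curve has negative trace. As $n$ is even, there is a representation $\rho'$
sending the loop around each cusp to $-I$. It satisfies \eqref{e:dom} with $\kappa=0$.
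Substitute $x_\gamma=-2\cosh(l(\gamma)/2)$ and $x'_\gamma=2(-1)^{j(\gamma)}$ in
\eqref{e:surface}.
\end{proof}

\section{Appendix: Convergence of the sum over diagrams}\label{s:appendix}

We keep the hypotheses of Theorem \ref{t:surface} and the notation of \S\ref{s:prelim}.

\begin{prop}\label{p:conv}
There are numbers $q_\alpha\in[0,1)$, indexed by the arcs $\alpha\neq\beta$, such that
$\sum_\alpha q_\alpha<\infty$ and $|u(D)|\le\prod_{\alpha\in D}q_\alpha$ for every diagram
$D$, the product being taken with multiplicity. Consequently $\sum_D|\omega(D)|<\infty$.
\end{prop}

\begin{proof}
The number of simple closed geodesics of length at most $R$ is bounded by a polynomial in
$R$ \cite{bs,riv}, so $\sum_\gamma|x_\gamma|^{-a}<\infty$ for all $a>0$. By
\eqref{e:dom}, $|x'_\gamma|<|x_\gamma|$ and $|x'_\gamma|\le2|x_\gamma|^\kappa$ on
$\Omega(S)$. Thus $h_\gamma=O(|x_\gamma|^{\kappa-1})$ is absolutely summable. A diagram
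has at most $N$ distinct components, where $N$ depends only on $S$. So the first
assertion implies
\[
\sum_D|\omega(D)|\le
\Big(1+\sum_\alpha\frac{q_\alpha}{1-q_\alpha}+\sum_\gamma2|h_\gamma|\Big)^N<\infty .
\]

\emph{Case I.} Take $q_\alpha=|r(\alpha)|$. The arc $\alpha$ has two corners, both
annular. Their bases $\gamma_1,\gamma_2$ bound a pair of pants with $p$, and they
determine $\alpha$. Write $x_i,x_i'$ for their traces. By \eqref{e:CH} the measures of the
two corners are proportional to $|x_1|$ and $|x_2|$, so Lemma \ref{l:corners} gives
\[
q_\alpha\le\frac{|x_1'|+|x_2'|}{|x_1|+|x_2|}=O\big((|x_1|+|x_2|)^{\kappa-1}\big).
\]
This is summable. Since $S$ is not a three-holed sphere, some $\gamma_i$ lies in
$\Omega(S)$, and so $q_\alpha<1$.

\emph{Case II.} Let $\tilde\delta$ be the imaginary axis. For $g\notin\langle c\rangle$
let $d=d(g)$ be the length of the common perpendicular from $\tilde\delta$ to
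$g\tilde\delta$, and let $ie^{s(g)}$ be its foot on $\tilde\delta$. Put $s=s(g)$ and
$s^*=s(g^{-1})$. The endpoints of $g^{\pm1}\tilde\delta$ are negative, and it follows that
\begin{equation}\label{e:matrix}
\rho(g)=\pm\begin{pmatrix}
-\sinh(d/2)\,e^{(s-s^*)/2}&-\cosh(d/2)\,e^{(s+s^*)/2}\\
\cosh(d/2)\,e^{-(s+s^*)/2}&\sinh(d/2)\,e^{(s^*-s)/2}
\end{pmatrix}.
\end{equation}
The perpendicular projects to an orthogeodesic $\eta$ from $\delta$ to $\delta$, which
corresponds to the double coset $\langle c\rangle g\langle c\rangle$. The ratios
$r_{ij}(\eta)=\rho'(g)_{ij}/\rho(g)_{ij}$ depend only on this double coset. Reversing
$\eta$ preserves $r_{12}$ and $r_{21}$, and exchanges $r_{11}$ with $r_{22}$.

We first find $\varepsilon>0$ such that
\begin{equation}\label{e:ratios}
|r_{11}(\eta)|,\,|r_{22}(\eta)|\le e^{-\varepsilon d(\eta)},\qquad
|r_{12}(\eta_1)\,r_{21}(\eta_2)|\le e^{-\varepsilon(d(\eta_1)+d(\eta_2))}
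\end{equation}
whenever $\eta,\eta_1,\eta_2$ are simple and $\eta_1,\eta_2$ are equal or disjoint. Only
finitely many orthogeodesics have length below a given bound. So it suffices to show that
each left side is less than $1$ and obeys such an estimate up to a constant factor; we can
then decrease $\varepsilon$.

\emph{Step 1: diagonal entries.} Represent a simple $\eta$ by $g$ with $0<s^*-s<L$. Then
$g$ and $gc$ represent the curves $\gamma_1,\gamma_2$ which bound, with $\delta$, the pair
of pants containing $\eta$. For $G=\rho(g)$ we have
\[
(\zeta-\zeta^{-1})G_{11}=x_2-\zeta^{-1}x_1,\qquad
(\zeta-\zeta^{-1})G_{22}=\zeta x_1-x_2 ,
\]
and likewise for $\rho'$. For $\rho$ there is no cancellation on the right, because
$\zeta x_1x_2<0$. As in Case I we conclude that $|r_{ii}(\eta)|<1$ and
$r_{ii}(\eta)=O((|x_1|+|x_2|)^{\kappa-1})$. By \eqref{e:matrix}, $|x_1|+|x_2|$ is
comparable to $e^{d/2}$. This proves the first part of \eqref{e:ratios}. As
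$\gamma_1,\gamma_2$ determine $\eta$, it also shows that
\begin{equation}\label{e:ortho}
\sum_{\eta\ \rm simple}e^{-a\,d(\eta)}<\infty\qquad\text{for all }a>0 .
\end{equation}

\emph{Step 2: off-diagonal entries.} Fix $\varepsilon\le\frac12$ as in Step 1, and write
$d_i=d(\eta_i)$. If $\eta_1=\eta_2$, then $\det\rho'(g)=1$ gives
\[
r_{12}r_{21}\cosh^2(d_1/2)=1+r_{11}r_{22}\sinh^2(d_1/2),
\]
so $|r_{12}r_{21}|<1$ and $r_{12}r_{21}=O(e^{-2\varepsilon d_1})$.

Let $\eta_1,\eta_2$ be disjoint. The feet of their lifts occur periodically along
$\tilde\delta$. Reversing $\eta_1$ or $\eta_2$ if necessary, we can represent them by $g$
and $k$ so that $s(k)<s(g^{-1})$ are the heights of two consecutive feet. Then
$\tilde\delta$, $k\tilde\delta$, $g^{-1}\tilde\delta$ and their common perpendiculars
bound a right-angled hexagon whose interior embeds in $S$. Its third perpendicular is a
simple orthogeodesic $\eta_3$, represented by $gk$, and its three sides on $\delta$ have
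length at most $L$. With $G=\rho(g)$ and $H=\rho(k)$,
\[
G_{12}H_{21}=-G_{11}H_{11}+(GH)_{11},
\]
and likewise for $\rho'$. By \eqref{e:matrix} and $s(k)<s(g^{-1})$, the quotient
$-G_{11}H_{11}/(G_{12}H_{21})$ lies in $(0,1)$. So
$\theta=(GH)_{11}/(G_{12}H_{21})$ lies in $(0,1)$, and
\[
r_{12}(\eta_1)r_{21}(\eta_2)
=(1-\theta)\,r_{11}(\eta_1)r_{11}(\eta_2)+\theta\,r_{11}(\eta_3).
\]
This has modulus less than $1$. The differences $s(gk)-s(g)$,
$s(k^{-1})-s((gk)^{-1})$ and $s(k)-s(g^{-1})$ are, up to sign, the lengths of the sides of
the hexagon on $\delta$. Hence \eqref{e:matrix} gives $\theta=O(e^{(d_3-d_1-d_2)/2})$, and
\[
\theta\,|r_{11}(\eta_3)|\le\theta^{2\varepsilon}e^{-\varepsilon d_3}
=O\big(e^{-\varepsilon(d_1+d_2)}\big).
\]
This completes the proof of \eqref{e:ratios}.

\emph{Step 3: twisting about $\delta$.} Let the arcs of $D$, listed with multiplicity, have
lifts from $\xi$ to $g_1\xi,\dots,g_m\xi$. Then $g_i\notin\langle c\rangle$, and the
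corresponding orthogeodesics are simple and pairwise equal or disjoint. If $k_1,k_2$ are
among the $g_i^{\pm1}$, the geodesics $(\xi,k_1\xi)$ and $(c\xi,ck_2\xi)$ do not cross.
This forces $|k_1\xi|\le|ck_2\xi|$, and so $s(k_1)\le s(k_2)+L$. Thus all the heights
$s(g_i^{\pm1})$ lie in an interval of length $L$. So do the means
$\sigma_i=\frac12(s(g_i)+s(g_i^{-1}))$.

For any matrix $G$,
\[
\det(v',Gv')=G_{21}t^2+G_{22}-G_{11}-G_{12}t^{-2}.
\]
For $G=\rho(g_i)$ the four terms have the same sign when $t>0$, by \eqref{e:matrix}. So
\[
f_i(t)=\det(v',\rho(g_i)v')/\det(v,\rho(g_i)v)
\]
has positive coefficients, and $f_i(1)=1$. Let $u_0$ be the constant term of $\prod f_i$.
Expand this product, and the one defining $u(D)$, by choosing one matrix entry from each
factor. A choice contributes to the constant term exactly when it has as many entries
$G_{12}$ as entries $G_{21}$. Pairing these off and using \eqref{e:ratios}, we get
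\[
|u(D)|\le u_0\prod_ie^{-\varepsilon d(g_i)} .
\]

By positivity, $u_0\le\prod f_i(t)$ for every $t>0$. Taking $t=1$ gives $u_0\le1$. Taking
$t^2=e^{\sigma_1}$ gives, by \eqref{e:matrix}, $f_i(t)\le4e^{-|\sigma_i|}\cosh L$ for all
$i$. Choose $R$ with $4\cosh L\le e^{(R-L)/2}$. If some $|\sigma_j|\ge R$, then all
$|\sigma_i|\ge R-L$, and so $u_0\le\prod e^{-|\sigma_i|/2}$. In every case, therefore,
$u_0\le\prod\varphi(\sigma_i)$, where $\varphi(\sigma)=1$ for $|\sigma|<R$ and
$\varphi(\sigma)=e^{-|\sigma|/2}$ otherwise.

For an arc $\alpha$ with a lift from $\xi$ to $g\xi$ we may thus take
\[
q_\alpha=e^{-\varepsilon d(g)}\,\varphi\big(\tfrac12(s+s^*)\big)<1 .
\]
The arcs over a given orthogeodesic are determined by their pairs $(s,s^*)$, which lie in a
translate of $(L\mathbf Z)^2$ and satisfy $|s-s^*|\le L$. The sum of $\varphi$ over them is
bounded independently of the orthogeodesic. Hence $\sum_\alpha q_\alpha<\infty$ by
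\eqref{e:ortho}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abo} J. E. Andersen, G. Borot and N. Orantin,
\emph{Geometric recursion}, arXiv:1711.04729.

\bibitem{bs} J. S. Birman and C. Series,
\emph{Geodesics with bounded intersection number on surfaces are sparsely distributed},
Topology {\bf 24} (1985), 217--225.

\bibitem{b96} B. H. Bowditch,
\emph{A proof of McShane's identity via Markoff triples},
Bull. London Math. Soc. {\bf 28} (1996), 73--78.

\bibitem{b98} B. H. Bowditch,
\emph{Markoff triples and quasi-Fuchsian groups},
Proc. London Math. Soc. (3) {\bf 77} (1998), 697--736.

\bibitem{cg} V. Charette and W. M. Goldman,
\emph{McShane-type identities for affine deformations}, arXiv:1507.01854.

\bibitem{gs} S. Gupta and W. Su,
\emph{Dominating surface-group representations into $\mathrm{PSL}_2(\mathbf C)$ in the
relative representation variety}, arXiv:2003.13572.

\bibitem{htz} H. Hu, S. P. Tan and Y. Zhang,
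\emph{A new identity for $\SLC$-characters of the once punctured torus group},
Math. Res. Lett. {\bf 22} (2015), 485--499; numbering as in arXiv:1402.3904.

\bibitem{htz2} H. Hu, S. P. Tan and Y. Zhang,
\emph{Polynomial automorphisms of $\mathbf C^n$ preserving the Markoff--Hurwitz polynomial},
arXiv:1501.06955.

\bibitem{hua} Y. Huang,
\emph{Moduli spaces of surfaces}, Ph.D. Thesis, University of Melbourne, 2014.

\bibitem{hs} Y. Huang and Z. Sun,
\emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential},
arXiv:1901.02032.

\bibitem{lt} F. Luo and S. P. Tan,
\emph{A dilogarithm identity on moduli spaces of curves},
J. Differential Geom. {\bf 97} (2014), 255--274.

\bibitem{mc91} G. McShane,
\emph{A remarkable identity for lengths of curves},
Ph.D. Thesis, University of Warwick, 1991.

\bibitem{mc98} G. McShane,
\emph{Simple geodesics and a series constant over Teichm\"uller space},
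Invent. Math. {\bf 132} (1998), 607--632.

\bibitem{mir} M. Mirzakhani,
\emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann
surfaces}, Invent. Math. {\bf 167} (2007), 179--222.

\bibitem{os} C. O'Sullivan,
\emph{Patterns in the Markov numbers and their generalizations}, arXiv:2609.14149.

\bibitem{pen} R. C. Penner,
\emph{The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. {\bf 113} (1987), 299--339.

\bibitem{riv} I. Rivin,
\emph{Simple curves on surfaces}, Geom. Dedicata {\bf 87} (2001), 345--360.

\bibitem{twz06} S. P. Tan, Y. L. Wong and Y. Zhang,
\emph{Generalizations of McShane's identity to hyperbolic cone-surfaces},
J. Differential Geom. {\bf 72} (2006), 73--112.

\bibitem{twz08} S. P. Tan, Y. L. Wong and Y. Zhang,
\emph{Generalized Markoff maps and McShane's identity},
Adv. Math. {\bf 217} (2008), 761--813.

\end{thebibliography}
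\end{document}
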